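\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Short proofs of moderate deviation principle]
{Short proofs of the moderate deviation principle for diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillin and Liptser proved that the family
$$
S^\kappa_t=\frac1{t^\kappa}\int_0^tH(X_s)ds,\quad \tfrac12<\kappa<1,
$$
obeys the moderate deviation principle (MDP) if the corrector and the
fluctuations of the martingale bracket are exponentially negligible. We prove
this theorem without using any large deviation theorem. Once the martingale is
stopped and its missing covariance is added, it is exactly Gaussian, and the
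MDP is read off the Gaussian density. A singular limit covariance needs no
separate treatment. We also obtain the four theorems of Guillin and Liptser on
concrete diffusion models from one short computation, which needs no estimate
of the gradient of the corrector.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $X_t\in\mathbb R^d$ be an ergodic diffusion process,
\begin{equation}\label{ito}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\quad X_0=x,
\end{equation}
with invariant measure $\mu$, and let $H:\mathbb R^d\to\mathbb R^q$ have zero
mean under $\mu$. Our subject is the MDP for
$$
S^\kappa_t=\frac1{t^\kappa}\int_0^tH(X_s)ds,\quad t\to\infty,\quad
\kappa\in\big(\tfrac12,1\big).
$$
The starting point of Guillin and Liptser \cite{GL} is the decomposition
\begin{equation}\label{dec}
S^\kappa_t=\frac1{t^\kappa}[U(x)-U(X_t)]+\frac1{t^\kappa}M_t
\end{equation}
into a corrector and a continuous martingale. Their central result,
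\cite[Theorem 2.1]{GL}, gives the MDP when the first term and
$t^{-1}\langle M\rangle_t-Q$ are exponentially negligible, where $Q$ is a
possibly singular matrix. It is restated below as Theorem \ref{theo-main}.

The proof in \cite{GL} takes the case of nonsingular $Q$ from Puhalskii's
theory of stochastic exponentials \cite{P1,P2}. It then regularizes $M$,
passes to exponential tightness and local deviation bounds, and computes a
limit of rate functions. Delyon, Juditsky and Liptser \cite{DJL} argue in the
same way in discrete time, and Dembo \cite{D} proves a pathwise MDP for
martingales with bounded jumps under a similar condition on the bracket.
Another standard route is to stop $M$, estimate the Laplace transform of the
stopped martingale from both sides, and apply the G\"artner--Ellis theorem.
This, too, leaves the deviation bounds to a general theorem.

We obtain the bounds directly. Stop $N=M/\sqrt t$ at time $t$, or earlier if
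its bracket is about to exceed $Q+\varepsilon\mathrm I$. Then, with an
independent standard Gaussian vector $\xi$,
$$
N_\tau+\big(Q+\varepsilon\mathrm I-\langle N\rangle_\tau\big)^{1/2}\xi
\quad\text{is Gaussian with covariance }Q+\varepsilon\mathrm I.
$$
Off the exceptional event of the theorem, $\tau=t$ and the added term is of
size $\sqrt\varepsilon\|\xi\|$. The whole proof consists of this identity, a
union bound and two elementary estimates for a standard Gaussian vector. No
Laplace transform of $M$, change of measure or exponential tightness appears.

Stopping and completing the variance is an old device in martingale central
limit theory, see Dvoretzky \cite{Dv}. The matrix form used here is that of
Belloni and Oliveira \cite{BO} and of Cattaneo, Masini and Underwood
\cite{CMU}. These papers work in discrete time, where a further Gaussian
approximation is needed. Fang, Koike and Su \cite{FKS} derive Cram\'er-type
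moderate deviations from such an approximation, under almost sure bounds on
the increments and the bracket. Our contribution is to observe that for a
continuous martingale the completion alone proves the MDP.

The paper \cite{GL} goes on to treat four diffusion models by four separate
arguments, based on bounds for $\nabla U$ (partly from Pardoux and
Veretennikov \cite{PV}), truncations and exponential laws of large numbers.
We replace these by a single computation, independent of Theorem
\ref{theo-main}. Here we do quote two classical tools, the theorems of Harris
and of G\"artner and Ellis. The computation uses a perturbed test function, as
in Papanicolaou, Stroock and Varadhan \cite{PSV} and Feng and Kurtz \cite{FK},
and a moment bound for a normalized Feynman--Kac flow, of the kind found in
\cite{CV,BCGM}. It admits faster growth of $H$ than \cite{GL} does. We do not
claim this range as new, since such results are accessible by the spectral
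methods of Wu \cite{Wu} and Kontoyiannis and Meyn \cite{KM1,KM2}. No spectral
perturbation theory is needed below.

Section \ref{sec-2} contains the notation and the complete proof of the
central theorem. The results on diffusion models are stated in Section
\ref{sec-3} and proved in Section \ref{sec-4}. Appendix \ref{sec-A} collects
the standard stability facts used there.

\section{Preliminaries}\label{sec-2}

The filtration $(\mathscr F_t)_{t\ge0}$ satisfies the usual conditions. We
use the following notation.

\smallskip
- $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

- $^*$ denotes transposition and $\mathrm I$ the identity matrix.

- $\le$ between symmetric matrices is the order of quadratic forms.

- $a=\sigma\sigma^*$; $\mathscr L$ is the generator and $P^{(t)}$ the
semigroup of $X$; $\mu(g)=\int g\,d\mu$.

- $\langle M\rangle_t$ is the matrix bracket of a continuous martingale $M$.

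- $\varrho=\varrho(t)=t^{1-2\kappa}$.

\smallskip
As in \cite{GL}, it is assumed in this section that
\begin{equation}\label{UQ}
U=\int_0^\infty P^{(t)}H\,dt\quad\text{and}\quad Q=\mu(UH^*+HU^*)
\end{equation}
exist and that $M_t=U(X_t)-U(x)+\int_0^tH(X_s)ds$ is a continuous martingale.
The MDP with the rate of speed $\varrho(t)$ and the rate function $J$ means
that $J$ has compact level sets and that, for closed $F$ and open $O$ in
$\mathbb R^q$,
$$
\varlimsup_{t\to\infty}\varrho\log P(S^\kappa_t\in F)\le-\inf_FJ,\qquad
\varliminf_{t\to\infty}\varrho\log P(S^\kappa_t\in O)\ge-\inf_OJ.
$$

\begin{theorem}[{\cite[Theorem 2.1]{GL}}]\label{theo-main}
Suppose that for every $\varepsilon>0$

\smallskip
{\rm (i)} $\lim\limits_{t\to\infty}\varrho(t)\log
P\big(\|U(x)-U(X_t)\|>t^\kappa\varepsilon\big)=-\infty$,

\smallskip
{\rm (ii)} $\lim\limits_{t\to\infty}\varrho(t)\log
P\big(\|\langle M\rangle_t-tQ\|>t\varepsilon\big)=-\infty$.

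\smallskip\noindent
Then $(S^\kappa_t)_{t\to\infty}$ obeys the MDP with the rate of speed
$\varrho(t)$ and the rate function
\begin{equation}\label{J}
J(Y)=\begin{cases}\frac12Y^*Q^\oplus Y,&Y=QQ^\oplus Y,\\
\infty,&\text{otherwise},\end{cases}
\end{equation}
where $Q^\oplus$ is the Moore--Penrose pseudoinverse of $Q$.
\end{theorem}

\begin{proof}
By (ii), $Q\ge0$. Diagonalizing $Q$, we see that
$J(Y)=\min\{\frac12\|y\|^2:Q^{1/2}y=Y\}$, with $\min\emptyset=\infty$. So the
level sets of $J$ are the compact ellipsoids $\{Q^{1/2}y:\|y\|\le r\}$.

For a standard Gaussian vector $\eta\in\mathbb R^q$, $r\ge0$, $\delta>0$ and
$y\in\mathbb R^q$,
\begin{equation}\label{gauss}
\begin{aligned}
&\varlimsup_{t\to\infty}\varrho\log P\big(\sqrt\varrho\,\|\eta\|>r\big)
\le-\tfrac12r^2,\\
&\varliminf_{t\to\infty}\varrho\log P\big(\|\sqrt\varrho\,\eta-y\|<\delta\big)
\ge-\tfrac12\|y\|^2.
\end{aligned}
\end{equation}
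The first bound holds because $Ee^{\theta\|\eta\|^2}<\infty$ for
$\theta<\frac12$. For the second, integrate the density over the unit ball
centered at $y/\sqrt\varrho$.

\medskip
\underline{Step 1. Completion.} Fix $t,\varepsilon>0$ and set
$$
N_s=\frac{M_s}{\sqrt t},\quad K=Q+\varepsilon\mathrm I,\quad
\tau=t\wedge\inf\{s:\langle N\rangle_s\not\le K\},\quad
R=K-\langle N\rangle_\tau.
$$
The bracket is continuous, so $\tau$ is a stopping time and $R\ge0$. Enlarge
the probability space by a standard Gaussian vector $\xi$ independent of
$\mathscr F_t$, and put $G=N_\tau+R^{1/2}\xi$. For $\lambda\in\mathbb R^q$,
$$
Ee^{i\lambda^*G}=Ee^{i\lambda^*N_\tau-\frac12\lambda^*R\lambda}
=e^{-\frac12\lambda^*K\lambda}\,
Ee^{i\lambda^*N_\tau+\frac12\lambda^*\langle N\rangle_\tau\lambda}
=e^{-\frac12\lambda^*K\lambda},
$$
since the local martingale
$e^{i\lambda^*N_s+\frac12\lambda^*\langle N\rangle_s\lambda}$ is bounded on
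$[0,\tau]$. Thus $\eta:=K^{-1/2}G$ is a standard Gaussian vector.

\medskip
\underline{Step 2. Comparison.} On the event
$\{\|\langle M\rangle_t-tQ\|\le t\varepsilon\}$ we have
$\langle N\rangle_s\le\langle N\rangle_t\le K$ for $s\le t$. Hence $\tau=t$
and $R\le2\varepsilon\mathrm I$ there. Also
$\|K^{1/2}-Q^{1/2}\|\le\sqrt\varepsilon$, as one checks on eigenvalues. So, on
this event,
$$
\|N_t-Q^{1/2}\eta\|=\|(K^{1/2}-Q^{1/2})\eta-R^{1/2}\xi\|
\le\sqrt{2\varepsilon}\,(\|\eta\|+\|\xi\|).
$$
The last term of \eqref{dec} equals $\sqrt\varrho\,N_t$. Therefore, for
$\delta>0$, the probability
$e_t:=P\big(\|S^\kappa_t-\sqrt\varrho\,Q^{1/2}\eta\|>2\delta\big)$ is at most
$$
P\big(\|U(x)-U(X_t)\|>t^\kappa\delta\big)
+P\big(\|\langle M\rangle_t-tQ\|>t\varepsilon\big)
+2P\big(\sqrt\varrho\,\|\eta\|>\delta/\sqrt{8\varepsilon}\big).
$$
By (i), (ii) and \eqref{gauss},
\begin{equation}\label{err}
\varlimsup_{t\to\infty}\varrho\log e_t\le-\frac{\delta^2}{16\varepsilon}.
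\end{equation}
The vector $\eta$ depends on $t$ and $\varepsilon$, but its law does not. So
we may choose $\varepsilon$ after $\delta$, and make the right-hand side of
\eqref{err} as negative as we wish.

\medskip
\underline{Step 3. The two bounds.} Let $F$ be closed and let $r\ge0$ satisfy
$\frac12r^2<\inf_FJ$ (if the infimum is zero, there is nothing to prove). The
ellipsoid $\{Q^{1/2}y:\|y\|\le r\}$ is disjoint from $F$, so its distance from
$F$ exceeds $2\delta$ for some $\delta>0$. Then
$$
P(S^\kappa_t\in F)\le P\big(\sqrt\varrho\,\|\eta\|>r\big)+e_t.
$$
Let $O$ be open and $Q^{1/2}y\in O$. For small $\delta>0$,
$$
P(S^\kappa_t\in O)\ge P\big(\|\sqrt\varrho\,\eta-y\|<\delta\big)-e_t.
$$
For small $\varepsilon$, \eqref{gauss} and \eqref{err} give the upper bound
$-\frac12r^2$ in the first case and the lower bound $-\frac12\|y\|^2$ in the
second. It remains to optimize over $r$ and $y$.
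\end{proof}

\begin{remark}
{\rm The Markov property was not used. The proof applies to any continuous
local martingale with $M_0=0$ and any normalization $\sqrt{t/\varrho(t)}$ with
$\varrho(t)\to0$.}
\end{remark}

\section{Main results for diffusion models}\label{sec-3}

In this section $H$ is measurable and $\mu(H)=0$. The existence of $U$ and $Q$
is now part of the conclusion.

\subsection{Nonlinear model}
For equation \eqref{ito}, we make the following assumptions.

\medskip
$\mathbf{(A_b)}$ $b$ is locally Lipschitz, and there are $\alpha\ge1$ and
$\mathfrak r>0$ such that $z^*b(z)\le-\mathfrak r\|z\|^{1+\alpha}$ outside a
ball.

\medskip
$\mathbf{(A_{\sigma,a})}$ $\sigma$ is Lipschitz, and $a$ is bounded and
uniformly positive definite.

\begin{theorem}\label{theo-nl}
Assume $\mathbf{(A_b)}$, $\mathbf{(A_{\sigma,a})}$ and
$\|H(z)\|\le C(1+\|z\|)^{2\alpha}$. Then $(S^\kappa_t)_{t\to\infty}$ obeys the
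MDP with the rate of speed $\varrho(t)$ and the rate function \eqref{J}, where
$Q$ is given by \eqref{UQ}.
\end{theorem}

\subsection{Linear model}
Let $dX_t=AX_tdt+BdW_t$, under the following assumptions.

\medskip
$\mathbf{(A)}$ The spectrum of $A$ lies in the open left half-plane.

\medskip
$\mathbf{(A_B)}$ (Kalman's condition) The matrix
$\sum_{j=0}^{d-1}A^jBB^*(A^*)^j$ is nonsingular.

\medskip\noindent
In \cite{GL} this matrix is printed with $A$ and $A^*$ interchanged. The form
above is the one equivalent to the standing assumption of that paper that
$\mu$ has a density.

\begin{theorem}\label{theo-lin}
Assume $\mathbf{(A)}$, $\mathbf{(A_B)}$ and $\|H(z)\|\le C(1+\|z\|)^2$. Then
the conclusion of Theorem {\rm\ref{theo-nl}} holds.
\end{theorem}

\subsection{Examples}
The four model theorems of \cite{GL} are special cases.

\begin{example}
Theorem 3.1 of \cite{GL} assumes $\mathbf{(A_b)}$, $\mathbf{(A_{\sigma,a})}$
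and a growth exponent for $H$ below $\alpha-1$, so Theorem \ref{theo-nl}
applies. In Theorem 3.2 of \cite{GL}, $\mathbf{(A_{\sigma,a})}$ holds, $b$ and
$H$ are Lipschitz, and
$$
2(z-z')^*(b(z)-b(z'))\le-\nu\|z-z'\|^2,\quad\nu>0.
$$
Taking $z'=0$ gives $\mathbf{(A_b)}$ with $\alpha=1$, and Theorem
\ref{theo-nl} applies again.
\end{example}

\begin{example}
Theorems 3.3 and 3.4 of \cite{GL} concern the linear model with $H$ Lipschitz,
bounded or quadratic, so they follow from Theorem \ref{theo-lin}. In the
quadratic case, $H(z)=z^*\Gamma z-\trace(\Gamma\Sigma)$, where $\Gamma>0$ and
$\Sigma$ is the covariance of $\mu$. Let $\Upsilon>0$ solve
$A^*\Upsilon+\Upsilon A+\Gamma=0$. Then
$U(z)=z^*\Upsilon z-\trace(\Upsilon\Sigma)$. The Gaussian fourth moments and
the equation $A\Sigma+\Sigma A^*+BB^*=0$ give
$$
Q=4\trace(\Gamma\Sigma\Upsilon\Sigma)=4\trace(B^*\Upsilon\Sigma\Upsilon B)>0.
$$
This is the formula of \cite[Theorem 3.4]{GL}, with the order of the factors
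corrected.
\end{example}

\section{Proof of Theorems from Section \ref{sec-3}}\label{sec-4}

Both theorems are proved at once. Let $\mathscr P$ be the class of measurable
functions of polynomial growth. Theorem \ref{theo-a} supplies functions
$V,w\ge1$ and constants $c,\mathfrak c>0$ such that
\begin{equation}\label{lyap}
\mathscr LV\le\mathfrak c-2cwV,
\end{equation}
$\|H\|/w$ is bounded, and $g/V$ is bounded for each $g\in\mathscr P$. It also
shows that every $g\in\mathscr P$ has a corrector
$\widehat g=\int_0^\infty(P^{(t)}g-\mu(g))dt\in\mathscr P$. In particular, $U$
and $Q$ exist.

Put $k=\max\{V(x),\mathfrak c/c\}$ and $h=\lambda^*H$, where
$\lambda\in\mathbb R^q$ is so small that $|h|\le cw/k$. Define
$$
Z_t=\exp\int_0^th(X_s)ds,\qquad \nu_t(g)=E[Z_tg(X_t)].
$$

\underline{Step 1. A bound uniform in time.} By It\^o's formula and
\eqref{lyap}, the positive process
$V(X_t)\exp\int_0^t(2cw(X_s)-\mathfrak c)ds$ is a supermartingale. Hence
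$\sup_{s\le t}Z_s$ is square integrable, and all moments of $X_s$ are locally
bounded in $s$. This justifies the uses of Fubini's theorem below.

Since $|V-k|\le kV$, we have
$$
(\mathscr L+h)(V-k)\le\mathfrak c-2cwV+cwV\le-c(V-k).
$$
So $e^{ct}Z_t(V(X_t)-k)$ is a local supermartingale with a nonpositive initial
value. On a finite time interval it is bounded below by an integrable
variable. By Fatou's lemma its expectation is nonpositive, that is,
\begin{equation}\label{cone}
\nu_t(V)\le k\,\nu_t(1),\quad t\ge0.
\end{equation}

\underline{Step 2. The Feynman--Kac identity.} Let $\phi,f\in\mathscr P$ be
such that $\phi(X_t)-\int_0^tf(X_s)ds$ is a martingale. Using
$Z_t-1=\int_0^tZ_sh(X_s)ds$ and conditioning on $\mathscr F_s$, we get
$$
\begin{aligned}
E[(Z_t-1)\phi(X_t)]
&=\int_0^tE\Big[Z_sh(X_s)\Big(\phi(X_s)+\int_s^tf(X_u)du\Big)\Big]ds\\
&=\int_0^t\nu_s(h\phi)ds+\int_0^tE[(Z_u-1)f(X_u)]du.
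\end{aligned}
$$
Adding $E\phi(X_t)=\phi(x)+\int_0^tEf(X_u)du$ yields
\begin{equation}\label{fk}
\nu_t(\phi)=\phi(x)+\int_0^t\nu_s(f+h\phi)ds.
\end{equation}
No smoothness of $\phi$ is required.

\medskip
\underline{Step 3. Two correctors.} For $g\in\mathscr P$ we have
$P^{(t)}\widehat g=\widehat g-\int_0^t(P^{(s)}g-\mu(g))ds$. So, by the Markov
property, $\widehat g(X_t)+\int_0^t(g(X_s)-\mu(g))ds$ is a martingale. Set
$$
u_1=\widehat h=\lambda^*U,\qquad u_2=\widehat{hu_1},\qquad
\ell=\mu(hu_1)=\tfrac12\lambda^*Q\lambda.
$$
Then \eqref{fk} applies to $\phi=1+u_1+u_2$ with $f=-h-hu_1+\ell$, and
$$
f+h\phi=\ell+hu_2.
$$
The functions $u_1$, $u_2$, $hu_2$ are homogeneous polynomials in $\lambda$ of
degrees $1$, $2$, $3$, with coefficients in $\mathscr P$. Hence \eqref{cone}
and \eqref{fk} give, uniformly in $t$ as $\lambda\to0$,
$$
\nu_t(\phi)=\nu_t(1)\big(1+O(\|\lambda\|)\big),\qquad
\frac d{dt}\nu_t(\phi)=\nu_t(1)\big(\ell+O(\|\lambda\|^3)\big)\quad\text{a.e.}
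$$
For small $\lambda$, the absolutely continuous function $\nu_t(\phi)$ is thus
positive, and its logarithmic derivative is $\ell+O(\|\lambda\|^3)$.
Integrating in time, we obtain
\begin{equation}\label{laplace}
\log E\exp\Big(\lambda^*\int_0^tH(X_s)ds\Big)
=\frac t2\lambda^*Q\lambda+O\big(\|\lambda\|+t\|\lambda\|^3\big).
\end{equation}

\underline{Step 4. Conclusion.} For $\theta\in\mathbb R^q$, take
$\lambda=t^{\kappa-1}\theta$ in \eqref{laplace}:
$$
\varrho\log Ee^{\theta^*S^\kappa_t/\varrho}
=\tfrac12\theta^*Q\theta+O(t^{-\kappa}+t^{\kappa-1})
\xrightarrow[t\to\infty]{}\tfrac12\theta^*Q\theta.
$$
The limit is convex, so $Q\ge0$. The G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ} states that if such a limit is finite and
differentiable on all of $\mathbb R^q$, then the deviation principle holds
with its Legendre transform as the rate function. The Legendre transform of
$\frac12\theta^*Q\theta$ is \eqref{J}. \qed

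\appendix
\section{Lyapunov functions and ergodicity}\label{sec-A}

In the nonlinear model, set $\psi(z)=1+\|z\|^2$. In the linear model, set
$\alpha=1$ and $\psi(z)=1+z^*Dz$, where $D>0$ solves $A^*D+DA=-\mathrm I$.

\begin{theorem}\label{theo-a}
Assume either $\mathbf{(A_b)}$ and $\mathbf{(A_{\sigma,a})}$, or
$\mathbf{(A)}$ and $\mathbf{(A_B)}$. Then

{\rm 1)} \eqref{lyap} holds with $w=\psi^\alpha$ and
$V=\exp(\epsilon\psi^{(1+\alpha)/2})$, for small $\epsilon>0$;

{\rm 2)} for each $m\ge1$ there are $C,\gamma>0$ such that
$|P^{(t)}g-\mu(g)|\le Ce^{-\gamma t}\psi^m$ for all $t\ge0$ and all measurable
$g$ with $|g|\le\psi^m$.
\end{theorem}

\begin{proof}
In both models $a$ is bounded, and the derivative of $\psi$ along the drift is
at most $-c_0\psi^{(1+\alpha)/2}$ outside a ball, with $c_0>0$. So for each
$m\ge1$, outside a ball and with positive constants,
\begin{equation}\label{poly}
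\mathscr L\psi^m\le-c_m\psi^{m+(\alpha-1)/2},\qquad
\|\sigma^*\nabla\psi^m\|^2\le C_m\psi^{2m-1}.
\end{equation}
For $m=(1+\alpha)/2$ both exponents equal $\alpha$. Hence
$\mathscr LV\le(-\epsilon c_m+\frac12\epsilon^2C_m)wV$ outside a ball, which
proves 1).

For 2) we use Harris' theorem in the following form \cite[Theorem 1.2]{HM}.
Let a Markov kernel $\Pi$ and a function $\Psi\ge1$ satisfy
$\Pi\Psi\le\rho\Psi+\mathrm{const}$ with $\rho<1$. Suppose that on each level
set $\{\Psi\le r\}$ the measures $\Pi(z,\cdot)$ dominate a common nonzero
measure. Then $\Pi$ has a unique invariant probability $\mu$,
$\mu(\Psi)<\infty$, and $|\Pi^ng-\mu(g)|\le Ce^{-\gamma n}\Psi$ for
$|g|\le\Psi$, with some $C,\gamma>0$.

Take $\Pi=P^{(1)}$ and $\Psi=\psi^m$. By \eqref{poly} and It\^o's formula,
\begin{equation}\label{drift}
P^{(t)}\psi^m\le e^{-c_mt}\psi^m+\mathrm{const},\quad t\ge0.
\end{equation}
In the linear model, $\mathbf{(A_B)}$ makes $\Pi$ a nondegenerate Gaussian
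kernel. In the nonlinear model, $\Pi$ dominates the kernel of $X$ killed on
leaving an open ball that contains the level set. On that ball the
coefficients are Lipschitz and uniformly elliptic, so the killed kernel has a
positive, jointly continuous density, namely the parabolic Green function
\cite[Ch.~3, \S7]{F}. In both cases the required minorization follows by
compactness. This proves 2) for integer $t$, and \eqref{drift} extends it to
all $t$.
\end{proof}

\end{document}
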